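\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_2(\Omega)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bI}{\overline{\mathcal I}}
\newcommand{\ce}{\mathcal{CE}_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

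\title[Diffusion with Dirichlet data as a gradient flow]{A short proof of the gradient flow characterisation of diffusion equations with Dirichlet boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curves of maximal slope, Figalli--Gigli distance, relaxed slope}

\begin{document}

\begin{abstract}
Erbar and Meglioli have characterised the solutions of non-linear diffusion equations with a constant Dirichlet datum as curves of maximal slope of an internal energy in the Figalli--Gigli distance. We give a short proof of their theorem. It rests on two reductions to the whole space. Continuing a density by its boundary value makes the Dirichlet condition part of the usual first variation of the energy. Adding mass at rest turns a curve that exchanges mass with the boundary into an ordinary Wasserstein curve. The argument also identifies the relaxed slope of the energy, and an example shows that the local slope can be strictly larger.
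\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $\lambda\ge0$. We study the problem
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\rho=\Delta L_F(\rho)&\text{in }(0,T)\times\Omega,\\
\rho(0,\cdot)=\rho_0&\text{in }\Omega,\\
\rho=\lambda&\text{on }(0,T)\times\partial\Omega,
\end{cases}
\end{equation}
where $L_F(r)=rF'(r)-F(r)$ is the pressure of a convex function $F\geq0$ that vanishes at $\lambda$. Under no-flux boundary conditions, such equations have been understood as Wasserstein gradient flows since \cite{JKO,Otto}. To accommodate Dirichlet conditions, Figalli and Gigli \cite{FG} let mass enter and leave through $\partial\Omega$. Write $\delta(x)=\dist(x,\partial\Omega)$, and let $\M$ be the set of non-negative Borel measures $\mu$ on $\Omega$ with $\int\delta^2d\mu<\infty$. Their distance on $\M$ is given by
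\[
Wb_2(\mu,\nu)^2=\inf_\gamma\int|x-y|^2\,d\gamma(x,y),
\]
where $\gamma$ runs over the \emph{admissible plans}, the non-negative measures on $\overline\Omega\times\overline\Omega$ whose marginals agree with $\mu$ and $\nu$ inside $\Omega$. They proved that the minimising movement scheme for the entropy in this distance converges to the heat flow with a constant boundary value. Erbar and Meglioli \cite{EM} later characterised the solutions of \eqref{eq:pde} as curves of maximal slope. The aim of this paper is a simpler proof of that result.
\medskip

To state it, we identify absolutely continuous measures with their densities. The internal energy is $\cF(\rho)=\int_\Omega F(\rho)\,dx$, with $\cF=+\infty$ on measures without a density. Its local and relaxed slopes are
\[
|\partial\cF|(\mu)=\limsup_{Wb_2(\nu,\mu)\to0}\frac{(\cF(\mu)-\cF(\nu))^+}{Wb_2(\mu,\nu)},\qquad
|\partial^-\cF|(\mu)=\inf_{\mu_n\to\mu}\liminf_{n\to\infty}|\partial\cF|(\mu_n).
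\]
Here $|\partial\cF|=+\infty$ where $\cF=+\infty$, and $\mu_n\to\mu$ vaguely, that is, in duality with $C_c(\Omega)$. We write $|\mu'|(t)=\lim_{h\to0}Wb_2(\mu_t,\mu_{t+h})/|h|$ for the metric derivative of a curve and set
\[
G(r)=\int_0^r\sqrt s\,F''(s)\,ds.
\]

\begin{theorem}[{\cite[Thm.~1.1]{EM}}]\label{thm:main}
Let $F$ satisfy Assumption \ref{ass}, and let $(\mu_t)_{t\in[0,T]}$ be an absolutely continuous curve in $(\M,Wb_2)$ with $\cF(\mu_0)<\infty$. Then
\[
\cL_T(\mu):=\cF(\mu_T)-\cF(\mu_0)+\frac12\int_0^T\Big(|\mu'|^2(t)+|\partial^-\cF|^2(\mu_t)\Big)dt\ge0.
\]
Equality holds if and only if the measures $\mu_t$ have densities $\rho_t$ which form a weak solution of \eqref{eq:pde} (Definition \ref{def:weak}) and satisfy $G(\rho)-G(\lambda)\in L^2(0,T;W^{1,2}_0(\Omega))$.
\end{theorem}

Assumption \ref{ass} is implied by the hypotheses used in \cite{EM}. One of these, $F'(0)=0$ when $\lambda=0$, is tacit there, and the theorem is false without it; see Remark \ref{rem:ass}.

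As in \cite{EM}, the link between the slope and the equation is the dissipation functional
\[
\bI(\mu)=\begin{cases}\int_\Omega|\nabla G(\rho)|^2dx&\text{if }\mu=\rho\,dx\text{ and }G(\rho)-G(\lambda)\in W^{1,2}_0(\Omega),\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:slope}
Under Assumption \ref{ass} we have $|\partial^-\cF|^2=\bI$ on $\M$. The same is true if the slope is relaxed with respect to $Wb_2$ instead of vague convergence.
\end{theorem}

The inequality ``$\geq$'' is \cite[Cor.~5.22]{EM}. The opposite inequality is needed, at least along solutions, for the ``if'' part of Theorem \ref{thm:main}; this point is not addressed in \cite{EM}. The same identity for the local slope is conjectured in \cite[Rem.~5.20]{EM}. It fails for the entropy when $d\ge3$, see Example \ref{ex:slope}.
\medskip

We now explain where the proof becomes simpler.

\emph{The slope.} In \cite{EM}, the interior part of the bound $|\partial\cF|^2\ge\bI$ is obtained by solving \eqref{eq:pde}, by means of quasilinear parabolic theory and $L^1$-contraction, and applying the chain rule to the solution. The boundary condition needs a second competitor and a study of traces in a boundary layer. We continue $\rho$ by the constant $\lambda$ to $\R^d$, which costs no energy, and push it along a vector field that may cross $\partial\Omega$. Finite slope then makes the continued pressure a Sobolev function on $\R^d$. This one fact contains both the interior bound and the boundary condition, so no existence theory is needed.

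\emph{The metric derivative.} In \cite{EM}, the speed of a solution of the continuity equation is estimated by regularising, following characteristics up to their entrance and exit times, and comparing the distances of different domains. We cut the curve off near $\partial\Omega$ and keep at rest the mass that the cut-off creates or destroys. The new curve conserves mass, and the classical estimate on $\R^d$ applies. In the other direction, Taylor's formula replaces a compactness argument for optimal plans. The same formula gives the upper bound in Theorem \ref{thm:slope}.

\emph{The chain rule.} Here we keep the plan of \cite[Prop.~5.15]{EM}: mollify, cut off with the help of a Hardy-type inequality, and truncate $F$. We truncate $F''$ at both small and large densities. Then the Cauchy--Schwarz inequality is enough to remove the mollification, and we need neither the convexity of $\bI$ nor a regularisation in time.
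\medskip

We end with some comments on the literature. The duality argument that produces a velocity field and the first variation of $\cF$ come from \cite[Thms.~8.3.1 and 10.4.6]{AGS}. For $Wb_2$, the first variation along fields supported inside $\Omega$ appears in \cite{KKS} and \cite[Rem.~5.21]{EM}; such fields do not detect the boundary value. Taylor expansion along a plan goes back to \cite{JKO}, and truncation of the energy is a common device in chain rules, see e.g.\ \cite{CS}. Kim, Koo and Seo \cite{KKS} construct solutions of the porous medium equation that are curves of maximal slope, for every exponent $\alpha>1$, whereas \cite{EM} and the present paper characterise all such curves for $\alpha\le3/2$. Quattrocchi \cite{Qu} treats Fokker--Planck equations with non-constant boundary data by keeping account of the mass deposited on $\partial\Omega$, an idea close in spirit to our resting mass. He also computes the local slope of the entropy on an interval. Boundary conditions enforced by finite slope occur in \cite{CMS} as well, and a chain rule for no-flux conditions on non-convex domains is proved in \cite{CFM}.

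\subsection*{Organization of the paper}
Section \ref{sec:space} lists the results we quote and three elementary estimates. Section \ref{sec:ac} describes absolutely continuous curves, and Section \ref{sec:gf} proves Theorems \ref{thm:main} and \ref{thm:slope}. The appendix contains two examples, which are not used in the proofs.

\section{The space $(\M,Wb_2)$}\label{sec:space}

Besides standard Sobolev calculus and measure theory, we use the following facts.
\begin{enumerate}
\item[(F1)] $Wb_2$ is a distance on $\M$ and is jointly lower semicontinuous under vague convergence \cite[Thm.~2.2]{FG}.
\item[(F2)] Let $(\nu_t)$ be a narrowly continuous curve of finite measures of equal mass, supported in a fixed compact set. If $\partial_t\nu+\nabla\cdot(w\nu)=0$ in distributions on $(0,T)\times\R^d$ and $\|w_t\|_{L^2(\nu_t)}$ is integrable, then the Wasserstein distance satisfies $W_2(\nu_s,\nu_t)\le\int_s^t\|w_r\|_{L^2(\nu_r)}dr$ for $s\le t$ \cite[Thm.~8.3.1]{AGS}.
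\item[(F3)] Since $\Omega$ is bounded and Lipschitz, a function in $W^{1,2}(\R^d)$ that vanishes a.e.\ outside $\Omega$ belongs to $W^{1,2}_0(\Omega)$, and Hardy's inequality $\|u/\delta\|_{L^2}\le C\|\nabla u\|_{L^2}$ holds on $W^{1,2}_0(\Omega)$ \cite[Sec.~1.4.4]{Gri}.
\end{enumerate}

\begin{lemma}\label{lem:dist}
Let $\mu,\nu\in\M$.
\begin{enumerate}
\item[(i)] For every $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:taylor}
\Big|\int\varphi\,d\nu-\int\varphi\,d\mu\Big|\le\|\nabla\varphi\|_{L^2(\mu)}Wb_2(\mu,\nu)+\|D^2\varphi\|_\infty Wb_2(\mu,\nu)^2.
\end{equation}
\item[(ii)] If the marginals of a measure $\gamma\geq0$ on $\R^d\times\R^d$ agree with $\mu$ and $\nu$ inside $\Omega$, then $Wb_2(\mu,\nu)^2\le\int|x-y|^2d\gamma$.
\item[(iii)] If $\mu,\nu$ have densities $\rho,\sigma$, then $Wb_2(\mu,\nu)^2\le\int_\Omega\delta^2|\rho-\sigma|\,dx$.
\end{enumerate}
In particular, $L^1$-convergence implies $Wb_2$-convergence, which implies vague convergence.
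\end{lemma}

\begin{proof}
(i) Extend $\varphi$ by zero and integrate
$|\varphi(y)-\varphi(x)|\le|\nabla\varphi(x)||x-y|+\|D^2\varphi\|_\infty|x-y|^2$
against an admissible plan. Since $\varphi$ and $\nabla\varphi$ vanish on $\partial\Omega$, the claim follows by the Cauchy--Schwarz inequality and taking the infimum.

(ii) Let $P:\Omega\to\partial\Omega$ be a Borel choice of a nearest boundary point. Discard the pairs with no point in $\Omega$. If $x\in\Omega$ and $y\notin\Omega$, replace $(x,y)$ by $(x,P(x))$, and proceed symmetrically if $x\notin\Omega$ and $y\in\Omega$. This gives an admissible plan of no greater cost.

(iii) Leave $\min\{\rho,\sigma\}$ in place, and move the difference between $x$ and $P(x)$.
\end{proof}

\section{Absolutely continuous curves and the continuity equation}\label{sec:ac}

We write $Q_t=(0,t)\times\Omega$. An absolutely continuous curve is called $2$-absolutely continuous if $|\mu'|\in L^2(0,T)$.

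\begin{definition}
We write $(\mu,v)\in\ce$ if $(\mu_t)_{t\in[0,T]}$ is a vaguely continuous curve in $\M$, $v$ is a Borel vector field on $Q_T$ with $\int_0^T\|v_t\|_{L^2(\mu_t)}^2dt<\infty$, and
\begin{equation}\label{eq:ce}
\int\varphi\,d\mu_t-\int\varphi\,d\mu_s=\int_s^t\!\int\nabla\varphi\cdot v_r\,d\mu_r\,dr\qquad\text{for all }\varphi\in C_c^\infty(\Omega),\ s\le t.
\end{equation}
\end{definition}

The following is the quadratic case of \cite[Thm.~1.2]{EM}, which is all we need.

\begin{theorem}\label{thm:ac}
If $(\mu,v)\in\ce$, then $(\mu_t)$ is $2$-absolutely continuous and $|\mu'|(t)\le\|v_t\|_{L^2(\mu_t)}$ for a.e.\ $t$. Conversely, every $2$-absolutely continuous curve admits a field $v$ such that $(\mu,v)\in\ce$ and $|\mu'|(t)=\|v_t\|_{L^2(\mu_t)}$ for a.e.\ $t$.
\end{theorem}

\begin{proof}
\emph{Step 1: Adding mass at rest.} Let $(\mu,v)\in\ce$ and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. Consider the signed measures $S_r=(\nabla\zeta\cdot v_r)\mu_r$. Their total variation is integrable in time, since $\mu_r(\supp\zeta)$ is bounded. Define finite non-negative measures on $\supp\zeta$ by
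\[
\nu_t=\zeta\mu_t+\int_0^tS_r^-\,dr+\int_t^TS_r^+\,dr.
\]
Then $\nu_t-\nu_s=\zeta\mu_t-\zeta\mu_s-\int_s^tS_r\,dr$. Hence \eqref{eq:ce} with $\varphi=\zeta\psi$ gives
\[
\int\psi\,d\nu_t-\int\psi\,d\nu_s=\int_s^t\!\int\nabla\psi\cdot v_r\,\zeta\,d\mu_r\,dr\qquad\text{for all }\psi\in C^\infty(\R^d).
\]
So $(\nu_t)$ is narrowly continuous, has constant mass, and solves the continuity equation on $\R^d$ with velocity $\theta v$, where $\theta\in[0,1]$ is the density of $\zeta\mu_r\,dr$ with respect to $\nu_r\,dr$. We have $\int|\theta_rv_r|^2d\nu_r\le\int|v_r|^2d\mu_r$ for a.e.\ $r$, and (F2) yields
\[
Wb_2(\nu_s,\nu_t)\le W_2(\nu_s,\nu_t)\le\int_s^t\|v_r\|_{L^2(\mu_r)}\,dr.
\]
In the interior of $\{\zeta=1\}$ we have $\nu_t=\mu_t$. Let these interiors exhaust $\Omega$. Then $\nu_t\to\mu_t$ vaguely for every $t$, and by (F1) the same bound holds for $Wb_2(\mu_s,\mu_t)$.
\smallskip

\emph{Step 2: The velocity field.} Let $M^2=\int_0^T|\mu'|^2dt<\infty$, so that
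$\int_0^{T-h}Wb_2(\mu_t,\mu_{t+h})^2dt\le h^2M^2$ for $0<h<T$. The curve is vaguely continuous by Lemma \ref{lem:dist}. For $\varphi\in C_c^\infty(Q_T)$, a shift in time and \eqref{eq:taylor} give
\begin{align*}
\Big|\int_0^T\!\!\int\partial_t\varphi\,d\mu_t\,dt\Big|
&=\lim_{h\searrow0}\frac1h\Big|\int_0^{T-h}\Big(\int\varphi_t\,d\mu_{t+h}-\int\varphi_t\,d\mu_t\Big)dt\Big|\\
&\le M\,\|\nabla\varphi\|_{L^2(\mu_tdt)}.
\end{align*}
By the Riesz theorem there is a field $v$ with $\|v\|_{L^2(\mu_tdt)}\le M$ such that $\int_0^T\!\int(\partial_t\varphi+\nabla\varphi\cdot v)\,d\mu_t\,dt=0$ for all these $\varphi$. Product test functions and vague continuity give \eqref{eq:ce}. By Step 1, $|\mu'|(t)\le\|v_t\|_{L^2(\mu_t)}$ a.e., and the bound on $v$ forces equality.
\end{proof}

\section{The Dirichlet problem as a gradient flow}\label{sec:gf}

\subsection{Energy and dissipation}

\begin{assumption}\label{ass}
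The function $F:[0,\infty)\to[0,\infty)$ is continuous, is $C^2$ on $(0,\infty)$, and for some constants $c,C>0$:
\begin{enumerate}
\item[(a)] $F(\lambda)=F'(\lambda)=0$, with the right derivative if $\lambda=0$;
\item[(b)] $F(2r)\le C(1+F(r))$ for all $r\geq0$;
\item[(c)] $\sqrt r\,F''(r)$ is integrable near $0$, and $\sqrt r\,F''(r)\ge c/\sqrt{1+r}$ for all $r>0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:ass}
Assumption 5.1 of \cite{EM} contains (b) and the integrability in (c). It also requires $h(r)=(\sqrt rF''(r))^{-2}$ to be concave. A concave function satisfies $h(r)\le C(1+r)$, and this is the inequality in (c). Finally, it requires $F$ to attain the minimum value $0$ at $\lambda$, which is (a) if $\lambda>0$. For $\lambda=0$ the identity $F'(0)=0$ is not listed, but it is used in the proof of \cite[Prop.~5.15]{EM}. Example \ref{ex:zero} shows that it cannot be dropped.
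\end{remark}

By (c), $F$ is strictly convex and superlinear, and $G$ is an increasing bijection of $[0,\infty)$. Moreover $(\sqrt{1+r})'\le G'(r)/2c$, so that
\begin{equation}\label{eq:Psi}
\sqrt{1+r}=\Psi\big(G(r)-G(\lambda)\big)\qquad\text{for a Lipschitz function }\Psi:\R\to\R.
\end{equation}
We abbreviate $f=F'$ and $L=L_F$. Convexity gives $-F(0)\le L(r)\le F(2r)-2F(r)$. Thus $L$ is continuous on $[0,\infty)$ with $L(0)=-F(0)$, and $|L|\le C(1+F)$ by (b). Note also that $L(\lambda)=0$ and
\[
L'(r)=\sqrt r\,G'(r)=r f'(r)>0\qquad\text{for }r>0.
\]

One truncation is used throughout. Let $\chi_k$ be the indicator function of $(1/k,k)$, where $k\geq2$ is so large that $\chi_k(\lambda)=1$ if $\lambda>0$. For $A\in\{f,G,L\}$ put
\[
A_k(r)=\int_\lambda^r\chi_k(s)A'(s)\,ds.
\]
Then $G_k\to G-G(\lambda)$ and $L_k\to L$ pointwise. Each $A_k$ is a bounded, Lipschitz and piecewise $C^1$ function of $B$, for $B=G$ as well as for $B=L$. The Sobolev chain rule therefore gives
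\begin{equation}\label{eq:trunc}
\nabla A_k(\rho)=\chi_k(\rho)\frac{A'(\rho)}{B'(\rho)}\nabla B(\rho)\qquad\text{if }B(\rho)\in W^{1,1}_{\rm loc}.
\end{equation}
Since $A_k(\lambda)=0$, we have $A_k(\rho)\in W^{1,2}_0(\Omega)$ whenever $\bI(\rho)<\infty$.

\begin{lemma}\label{lem:I}
If $\bI(\rho)<\infty$, then $\rho\in L^1(\Omega)$, $L(\rho)\in W^{1,1}_0(\Omega)$ and $\nabla L(\rho)=\sqrt\rho\,\nabla G(\rho)$. Moreover, $\bI$ is lower semicontinuous under vague convergence.
\end{lemma}

\begin{proof}
We have $\rho\in L^1$ by \eqref{eq:Psi}. Hence $\nabla L_k(\rho)=\chi_k(\rho)\sqrt\rho\,\nabla G(\rho)$ converges in $L^1$ to $\sqrt\rho\,\nabla G(\rho)$. By Poincar\'e's inequality, $L_k(\rho)$ converges in $W^{1,1}_0(\Omega)$, necessarily to $L(\rho)$.

Let $\rho_n\to\mu$ vaguely with $\bI(\rho_n)\to\ell<\infty$. Along a subsequence, $G(\rho_n)-G(\lambda)$ converges weakly in $W^{1,2}_0$ and strongly in $L^2$. The limit has the form $G(\rho)-G(\lambda)$ with $\rho\ge0$. By \eqref{eq:Psi}, $\sqrt{1+\rho_n}\to\sqrt{1+\rho}$ in $L^2$, so $\rho_n\to\rho$ in $L^1$. Thus $\mu=\rho\,dx$ and $\bI(\mu)\le\ell$.
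\end{proof}

\subsection{The relaxed slope}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
\emph{Step 1: Lower bound.} Since $\bI$ is lower semicontinuous, it suffices to show $\bI\le|\partial\cF|^2$. Let $\Lambda=|\partial\cF|(\mu)<\infty$. Then $\cF(\mu)<\infty$, so $\mu$ has a density $\rho\in L^1(\Omega)$. Set $\rho=\lambda$ on $\R^d\setminus\Omega$. Both $F(\rho)$ and $L(\rho)$ vanish there.

Take any $\xi\in C_c^\infty(\R^d;\R^d)$. For small $t>0$, the map $X_t=\id+t\xi$ is a diffeomorphism of $\R^d$ with Jacobian $j_t\in[\frac12,2]$. Let $\nu_t$ be the restriction of $(X_t)_\#(\rho\,dx)$ to $\Omega$. Because $F\ge0$, restricting can only lower the energy, so
\begin{equation}\label{eq:var}
\cF(\nu_t)\le\int_{\R^d}F(\rho/j_t)\,j_t\,dx=\cF(\mu)-t\int_{\R^d}L(\rho)\,\nabla\cdot\xi\,dx+o(t).
\end{equation}
Differentiation under the integral is allowed, since $\xi$ has compact support and, by (b), $\partial_j[jF(r/j)]=-L(r/j)$ is bounded in modulus by $C(1+F(r))$ for $j\in[\frac12,2]$.

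Next let $E_t=\Omega\cup X_t^{-1}(\Omega)$. As $\partial\Omega$ is a null set, $|E_t\setminus\Omega|\to0$. Lemma \ref{lem:dist}(ii), applied to $(\id,X_t)_\#(\rho\,dx|_{E_t})$, gives
\[
Wb_2(\mu,\nu_t)^2\le t^2\int_{E_t}|\xi|^2\rho\,dx=t^2\big(\|\xi\|_{L^2(\mu)}^2+o(1)\big).
\]
Inserting this and \eqref{eq:var} into $\cF(\mu)-\cF(\nu_t)\le(\Lambda+o(1))Wb_2(\mu,\nu_t)$, we obtain
\[
\int_{\R^d}L(\rho)\,\nabla\cdot\xi\,dx\le\Lambda\|\xi\|_{L^2(\mu)}\qquad\text{for all }\xi\in C_c^\infty(\R^d;\R^d).
\]
By the Riesz theorem, $L(\rho)\in W^{1,1}(\R^d)$ and $\nabla L(\rho)=\rho w$, where $w=0$ outside $\Omega$ and $\|w\|_{L^2(\mu)}\le\Lambda$. By \eqref{eq:trunc}, $\nabla G_k(\rho)=\chi_k(\rho)\sqrt\rho\,w$ on $\R^d$. Since $G_k(\rho)$ vanishes outside $\Omega$, it belongs to $W^{1,2}_0(\Omega)$ by (F3), and $\|\nabla G_k(\rho)\|_{L^2}\le\Lambda$. By weak compactness, the pointwise limit $G(\rho)-G(\lambda)$ has the same two properties. Hence $\bI(\mu)\le\Lambda^2$.
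\smallskip

\emph{Step 2: Upper bound.} Suppose first that $\sigma$ is a bounded density with $u=f(\sigma)\in C_c^\infty(\Omega)$. By convexity, $\cF(\sigma)-\cF(\nu)\le\int u\sigma\,dx-\int u\,d\nu$ for every $\nu\in\M$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:smooth}
|\partial\cF|^2(\sigma)\le\int_\Omega|\nabla u|^2\sigma\,dx.
\end{equation}

Now let $\bI(\rho)<\infty$. By (a), the range of $f_k$ is a compact interval $K\ni0$ on which $f^{-1}$ is defined and continuous. Put $\rho^k=f^{-1}(f_k(\rho))$. If $\lambda>0$, then $\rho^k=\min\{\max\{\rho,1/k\},k\}$, and if $\lambda=0$, then $\rho^k\nearrow\rho$. In both cases $\rho^k\to\rho$ in $L^1$, and $\rho^k\le\rho$ where $\chi_k(\rho)=1$.

For fixed $k$, choose $u_n\in C_c^\infty(\Omega)$ with values in $K$ and $u_n\to f_k(\rho)$ in $W^{1,2}$ and a.e. To get them, project any approximating test functions onto $K$ and mollify. The densities $\sigma_n=f^{-1}(u_n)$ are uniformly bounded and converge a.e.\ to $\rho^k$. By \eqref{eq:smooth} and \eqref{eq:trunc},
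\[
\limsup_{n\to\infty}|\partial\cF|^2(\sigma_n)\le\int_\Omega|\nabla f_k(\rho)|^2\rho^k\,dx=\int_\Omega\chi_k(\rho)\frac{\rho^k}{\rho}|\nabla G(\rho)|^2dx\le\bI(\rho).
\]
A diagonal sequence converges to $\rho$ in $L^1$, hence in $Wb_2$ and vaguely, and shows that $|\partial^-\cF|^2(\rho)\le\bI(\rho)$.
\end{proof}

\subsection{The chain rule}

\begin{proposition}\label{prop:chain}
Let $(\mu,v)\in\ce$ with $\cF(\mu_0)<\infty$ and $\int_0^T\bI(\mu_t)\,dt<\infty$. Then every $\mu_t$ has a density $\rho_t$, and
\begin{equation}\label{eq:chain}
\cF(\mu_t)-\cF(\mu_0)=\int_{Q_t}\nabla G(\rho)\cdot\sqrt\rho\,v\qquad\text{for all }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
The measure $\mu_t\,dt$ has a density $\rho$, and $g=G(\rho)-G(\lambda)$ lies in $L^2(0,T;W^{1,2}_0(\Omega))$. By \eqref{eq:Psi}, $\sqrt{1+\rho}\in L^2(0,T;W^{1,2}(\Omega))$. Thus $\rho$, $\nabla\rho$ and $J=\rho v$ belong to $L^1(Q_T)$, and
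\begin{equation}\label{eq:b}
|\nabla\rho|,\,|J|\le\sqrt{1+\rho}\;b,\qquad\text{where }b=2\big|\nabla\sqrt{1+\rho}\big|+\sqrt\rho\,|v|\in L^2(Q_T).
\end{equation}
Let $\Phi_k(r)=\int_\lambda^rf_k(s)\,ds$. These functions are $C^1$ and Lipschitz, and $0\le\Phi_k\nearrow F$ by (a). We first prove \eqref{eq:chain} for a time $t$ at which $\mu_t$ has a density.
\smallskip

\emph{Step 1: Interior identity.} We claim that, for every Lipschitz function $\zeta$ with compact support in $\Omega$,
\begin{equation}\label{eq:local}
\int_\Omega\zeta\,\Phi_k(\rho_t)-\int_\Omega\zeta\,\Phi_k(\rho_0)=\int_{Q_t}\zeta\,\nabla f_k(\rho)\cdot J+\int_{Q_t}f_k(\rho)\,\nabla\zeta\cdot J.
\end{equation}
Let the superscript $\eps$ denote convolution in space with a standard mollifier of radius $\eps<\dist(\supp\zeta,\partial\Omega)$. By \eqref{eq:ce}, for each $x\in\supp\zeta$ the function $s\mapsto\rho_s^\eps(x):=\mu_s^\eps(x)$ is absolutely continuous with derivative $-\nabla\cdot J_s^\eps(x)$. Multiplying by $\zeta f_k(\rho^\eps)$ and integrating by parts gives \eqref{eq:local} for $(\rho^\eps,J^\eps)$.

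Let $\eps\to0$. The left-hand side converges because $\Phi_k$ is Lipschitz. The last term converges because $f_k$ is bounded and continuous and $J^\eps\to J$ in $L^1$. In the remaining term, $\nabla f_k(\rho^\eps)=(\chi_kf')(\rho^\eps)\nabla\rho^\eps$ converges a.e.\ to $\nabla f_k(\rho)$. Indeed, $\chi_kf'$ is bounded, it is continuous except at $1/k$ and $k$, and $\nabla\rho=0$ a.e.\ on these two level sets. By \eqref{eq:b} and the Cauchy--Schwarz inequality for the convolution,
\[
|\nabla f_k(\rho^\eps)\cdot J^\eps|\le(\chi_kf')(\rho^\eps)\,(1+\rho^\eps)\,(b^2)^\eps\le C_k\,(b^2)^\eps.
\]
The majorants converge in $L^1$, so generalised dominated convergence proves \eqref{eq:local}.
\smallskip

\emph{Step 2: Removing the cut-off and the truncation.} Take $\zeta_n=\min\{1,(n\delta-1)^+\}$. Then $\zeta_n\nearrow1$, $|\nabla\zeta_n|\le2/\delta$, and $\nabla\zeta_n\to0$ pointwise. We have $|f_k(\rho)|\le C_k\min\{1,|g|\}$, and $\sqrt\rho\le C(1+|g|)$ by \eqref{eq:Psi}. Hence
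\[
|f_k(\rho)\,\nabla\zeta_n\cdot J|\le C_k'\,\frac{|g|}{\delta}\,\sqrt\rho\,|v|,
\]
which is integrable over $Q_T$ by Hardy's inequality. The last term of \eqref{eq:local} therefore vanishes as $n\to\infty$, and with \eqref{eq:trunc} we obtain
\[
\int_\Omega\Phi_k(\rho_t)=\int_\Omega\Phi_k(\rho_0)+\int_{Q_t}\chi_k(\rho)\,\nabla G(\rho)\cdot\sqrt\rho\,v.
\]
Monotone and dominated convergence as $k\to\infty$ give \eqref{eq:chain}.

Finally, \eqref{eq:chain} bounds $\cF(\mu_t)$ uniformly over the dense set of times at which $\mu_t$ has a density. As $F$ is superlinear, these densities are weakly relatively compact in $L^1(\Omega)$. By vague continuity, every $\mu_t$ has a density.
\end{proof}

\subsection{Curves of maximal slope}

We use the notion of solution from \cite[Def.~5.12]{EM}.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:pde} is a vaguely continuous curve of densities $(\rho_t)_{t\in[0,T]}$ such that $L(\rho)\in L^1(0,T;W^{1,1}_0(\Omega))$ and
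\begin{equation}\label{eq:weak}
\int_\Omega\varphi\,(\rho_t-\rho_s)\,dx=\int_s^t\!\int_\Omega L(\rho_r)\,\Delta\varphi\,dx\,dr\qquad\text{for all }\varphi\in C_c^\infty(\Omega),\ s\le t.
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:slope} we may replace $|\partial^-\cF|^2$ by $\bI$. If the integral in $\cL_T(\mu)$ is infinite, then $\cL_T(\mu)=+\infty$. Otherwise $G(\rho)-G(\lambda)\in L^2(0,T;W^{1,2}_0(\Omega))$, and Proposition \ref{prop:chain} applies with the field $v$ from the second part of Theorem \ref{thm:ac}. It gives
\[
\cL_T(\mu)=\frac12\int_{Q_T}\big|\sqrt\rho\,v+\nabla G(\rho)\big|^2\ge0.
\]
If $\cL_T(\mu)=0$, then Lemma \ref{lem:I} shows that $\nabla L(\rho)=\sqrt\rho\,\nabla G(\rho)=-\rho v\in L^1(Q_T)$ and $L(\rho)\in L^1(0,T;W^{1,1}_0(\Omega))$. Thus \eqref{eq:ce} becomes \eqref{eq:weak}.

Conversely, let $(\rho_t)$ be a weak solution with $\int_0^T\bI(\rho_t)\,dt<\infty$. Since $\nabla G(\rho)=0$ a.e.\ on $\{\rho=0\}$, there is a Borel field $v$ with $\sqrt\rho\,v=-\nabla G(\rho)$. By Lemma \ref{lem:I} and \eqref{eq:weak}, $(\mu,v)\in\ce$. Theorem \ref{thm:ac} gives $|\mu'|^2(t)\le\bI(\rho_t)$ a.e., and Proposition \ref{prop:chain} gives $\cF(\mu_T)-\cF(\mu_0)=-\int_0^T\bI(\rho_t)\,dt$. Hence $\cL_T(\mu)\le0$, and so $\cL_T(\mu)=0$.
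\end{proof}

We also recover the formulation in terms of upper gradients from \cite[Thm.~5.23]{EM}.

\begin{corollary}
The relaxed slope is a strong upper gradient: along every absolutely continuous curve,
\[
|\cF(\mu_t)-\cF(\mu_s)|\le\int_s^t|\partial^-\cF|(\mu_r)\,|\mu'|(r)\,dr
\]
for all $s\le t$ such that the two energies are not both infinite.
\end{corollary}

\begin{proof}
We may assume that the integral is finite and, after reversing time if necessary, that $\cF(\mu_s)<\infty$. Both sides are invariant under reparametrisation. Parametrise the curve by arc length $\ell$ \cite[Lem.~1.1.4]{AGS}, so that $m(\ell)=1+\bI(\mu_\ell)^{1/2}$ is integrable. Then pass to the time $\tau(\ell)=\int_0^\ell m^{-1}$, whose inverse is absolutely continuous because $\tau'>0$ a.e. The new curve has speed $m$, and $\int m^2d\tau=\int m\,d\ell<\infty$. Now apply Theorem \ref{thm:ac}, Proposition \ref{prop:chain} and the Cauchy--Schwarz inequality.
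\end{proof}

\appendix
\section{Two examples}

\begin{example}[The condition $F'(0)=0$ cannot be dropped when $\lambda=0$]\label{ex:zero}
For $a\geq0$ let $F^a(r)=2r^{3/2}+ar$, with energy $\cF^a$. This function satisfies all the conditions listed in \cite[Assumption~5.1]{EM} with $\lambda=0$. Neither $G(r)=\frac32r$ nor $\bI$ depends on $a$.

The bound $|\partial^-\cF^a|^2\le\bI$ holds for every $a$. To see this, let $\sigma$ and $u=(F^0)'(\sigma)$ be as in \eqref{eq:smooth}, and take $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\supp u=\supp\sigma$. At each point, $u+a\zeta$ is a subgradient at $\sigma$ of the function $F^a$ on $[0,\infty)$, and $\sigma\nabla\zeta=0$. So \eqref{eq:smooth} holds for $\cF^a$, and the approximating densities constructed for $F^0$ give the bound.

On $\Omega=(-1,1)$ and for $t\in[0,1]$, let
\[
\rho_t(x)=(1-t)^2(1-x^2)^{3/4},\qquad J_t(x)=2(1-t)\int_0^x\rho_0(y)\,dy.
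\]
Then $\partial_t\rho+\partial_xJ=0$, and both $\int J_t^2/\rho_t\,dx$ and $\bI(\rho_t)$ are bounded for $t<1$. By Theorem \ref{thm:ac} the curve is Lipschitz. Since $\rho_1=0$, we have $\cL_1(\rho)\le C-a\int\rho_0\,dx$ with $C$ independent of $a$. This is negative for large $a$.
\end{example}

\begin{example}[The local slope can exceed the relaxed slope]\label{ex:slope}
Let $\Omega$ be the unit ball in dimension $d\ge3$ and let $F(r)=r\log r-r+1$, so that $\lambda=1$ and $G(r)=2\sqrt r$. For $n\ge n_0$, with $n_0$ large, put $r_n=e^{-n^2}$ and $a_n=n^{-1}r_n^{1-d/2}$. Then $\log a_n$ is comparable to $n^2$. Choose $x_n\in\Omega$ with $\delta(x_n)=2r_n$; the balls $B_n=B(x_n,r_n)$ are disjoint. Fix $\psi\in C_c^\infty(B(0,1);[0,1])$ with $\psi=1$ on $B(0,\frac12)$, and define $\rho$ by
\[
\sqrt{\rho(x)}=1+\sum_{n\ge n_0}a_n\,\psi\Big(\frac{x-x_n}{r_n}\Big).
\]
Then $\bI(\rho)=C\sum a_n^2r_n^{d-2}=C\sum n^{-2}<\infty$. The energy $\int_{B_n}F(\rho)\,dx$ is comparable to $r_n^da_n^2\log a_n$, hence to $r_n^2$. In particular $\cF(\rho)<\infty$.

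Let $\sigma_n$ equal $1$ on $B_n$ and $\rho$ elsewhere. Then $\cF(\rho)-\cF(\sigma_n)\ge c\,r_n^2$, while Lemma \ref{lem:dist}(iii) gives
\[
Wb_2(\rho,\sigma_n)\le C\big(r_n^{d+2}a_n^2\big)^{1/2}=C\,r_n^2/n.
\]
Therefore $|\partial\cF|(\rho)=+\infty$, although $|\partial^-\cF|^2(\rho)=\bI(\rho)<\infty$.
\end{example}

\end{document}
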